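\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal{P}}

\title{The Range of Free Edge Fault Tolerance for Emulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study emulators that withstand $f$ edge faults ($f$-EFT emulators).
Bodwin, Dinitz and Nazari [ITCS 2023] found that for odd $k$, polynomially many faults come \emph{for free}: stretch $2k-1$ is still possible with $O(n^{1+1/k})$ edges when $f=O(n^{2/(k(k+1))})$, and when $f=O(n^{2/9})$ for $k=3$.
They asked for the true range of this phenomenon, and whether it occurs for any even $k$.
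For fixed $k$, we prove the following.
\begin{itemize}
\item For every $k\ge 15$, every weighted $n$-vertex graph has an $f$-EFT $(2k-1)$-emulator with $O(n^{1+1/k}+fn)$ edges. Hence the free range is exactly $f=O(n^{1/k})$. With an extra $O(\log n)$ factor, the bound holds for all $k\ge 8$, and for $k=7$ in unweighted graphs.
\item For every $k\ge 3$, odd or even, $O(n^{1/(2k)})$ faults are free.
\item For $k=3$, the free range is exactly $f=O(n^{2/9})$. For $k=4,5,6$ it ends polynomially below $n^{1/k}$, assuming the Girth Conjecture for $k=4,6$.
\end{itemize}
Thus the behavior of EFT emulators changes between stretch $11$ and stretch $13$.

Our upper bound proofs loosely resemble the analysis of blocking sets through color classes, due to Petruschka, Sapir and Tzalik [ITCS 2024]. The input has no colors, so we create them from the blocking set.
\end{abstract}

\section{Introduction}

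Let $G$ be a simple undirected graph on $n$ vertices with positive edge weights $w$.
An \emph{emulator} of $G$ \cite{DHZ00} is a set $H$ of vertex pairs, each weighted by its distance in $G$, whose shortest paths approximate those of $G$.
One may think of $H$ as an overlay network whose links are routed through $G$.
When edges of $G$ fail, the links are rerouted and become longer.
This leads to the following notion of Bodwin, Dinitz and Nazari \cite{BDN22,BDN23}.

\begin{definition}[EFT Emulator]
For $F\subseteq E(G)$, let $H^F$ be the graph $H$ in which each edge $xy$ has weight $\dist_{G-F}(x,y)$.
We call $H$ an \emph{$f$-EFT $t$-emulator} of $G$ if $\dist_{H^F}(u,v)\le t\cdot\dist_{G-F}(u,v)$ for all vertices $u,v$ and all $F$ with $|F|\le f$.
\end{definition}

Without faults, stretch $2k-1$ is achievable with $O(n^{1+1/k})$ edges \cite{ADD93}.
This is optimal under the Erd\H{o}s Girth Conjecture \cite{Erd63}, which posits $n$-vertex graphs of girth at least $2k+2$ with $\Omega(n^{1+1/k})$ edges.
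A long line of work asks how much more is needed for fault tolerance; see, e.g., \cite{CLPR10,BDPW18,BP19,DR20,BDR22,BDN22,PST24}.
For spanners under vertex, edge or color faults, and for emulators under vertex faults, the known lower bounds multiply the size by a positive power of $f$.

\paragraph{Free Fault Tolerance.}
EFT emulators are the exception.
Let $c_k$ be the supremum of all $c$ such that $O(n^{1+1/k})$ edges suffice for an $f$-EFT $(2k-1)$-emulator whenever $f=O(n^c)$.
It was shown in \cite{BDN23} that $c_2=0$, that $c_3\ge 2/9$, and that $c_k\ge 2/(k(k+1))$ for odd $k$.
The same paper proves a lower bound of $\Omega(fn)$ edges for $f\le n$, so $c_k\le 1/k$.

It poses two open questions. Is $c_k>0$ for some even $k\ge4$? What is $c_k$ for odd $k$?
For the second, it singles out three goals: improving the $\Omega(1/k^2)$ lower bound, improving the $1/k$ upper bound at all, and finding $c_3$.
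We know of no later progress on these questions.

\subsection{Our Contribution}

We answer the first question for all even $k\ge 4$, reach the three goals, and determine $c_k$ for all but finitely many $k$.
Throughout, $k$ is fixed, $f\ge1$, and hidden constants depend only on $k$.

\begin{theorem}\label{thm:upper}
Every weighted $n$-vertex graph $G$ has an $f$-EFT $(2k-1)$-emulator with
\begin{enumerate}
\item $O(n^{1+1/k}+fn)$ edges, if $k\ge 15$;
\item $O(n^{1+1/k}+f^2n)$ edges, if $k\ge 3$;
\item $O((n^{1+1/k}+fn)\log n)$ edges, if $k\ge 8$, or if $k=7$ and $G$ is unweighted.
\end{enumerate}
The emulators in (1) and (2) can be computed in polynomial time.
\end{theorem}

Part (1) gives $c_k=1/k$ unconditionally, and under the Girth Conjecture its size bound is optimal for every $f\le n$.
Some restriction on $k$ is necessary:

\begin{theorem}\label{thm:lower}
The following hold already for unweighted graphs.
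\begin{enumerate}
\item There is a constant $C$ such that for $Cn^{2/9}\le f\le n^{3/8}$, some $n$-vertex graph requires $\Omega\big(n^{4/3}(f/n^{2/9})^{3/11}\big)$ edges in every $f$-EFT $5$-emulator.
\item Let $k\in\{4,5,6\}$, and assume the Girth Conjecture if $k\neq5$. There is $\eta>0$ such that for infinitely many $n$ and some $f=O(n^{1/k-\eta})$, some $n$-vertex graph requires $\Omega(n^{1+1/k+\eta})$ edges in every $f$-EFT $(2k-1)$-emulator.
\end{enumerate}
\end{theorem}

Table~\ref{tab} summarizes the consequences. We do not determine $c_k$ for $4\le k\le14$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Setting} & \textbf{Known \cite{BDN23}} & \textbf{New}\\ \midrule
$k=3$ & $2/9\le c_3\le 1/3$ & $c_3=2/9$\\
$4\le k\le6$ & $\ell_k\le c_k\le 1/k$ & $1/(2k)\le c_k<1/k$\\
$7\le k\le 14$ & $\ell_k\le c_k\le 1/k$ & $c_k\ge 1/(2k)$, and $n^{1/k}$ faults cost a factor $O(\log n)$\\
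$k\ge 15$ & $\ell_k\le c_k\le 1/k$ & $c_k=1/k$\\ \bottomrule
\end{tabular}
\caption{The exponent of free fault tolerance. Here $\ell_k=2/(k(k+1))$ for odd $k$ and $\ell_k=0$ for even $k$. The strict inequality is conditional for $k=4,6$. For $k=7$, the $O(\log n)$ bound is for unweighted graphs.}\label{tab}
\end{table}

\subsection{Technical Overview}

\paragraph{Upper bounds (Section~\ref{sec:upper}).}
In the blocking set method of Bodwin and Patel \cite{BP19}, each edge chosen by the greedy algorithm \emph{conflicts} with $O(f)$ others, and the last edge of a cycle of length at most $2k$ has a conflict on that cycle.
For emulators, cycles of length at most $k+1$ carry two such conflicts \cite{BDN23}.
The difficulty is that average degree $\Delta\gg n^{1/k}$ only forces cycles of length up to $2k$, which may be too long for this extra property.

Our argument has a loose parallel in the analysis of color fault-tolerant spanners by Petruschka, Sapir and Tzalik \cite{PST24}.
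There, individual vertices cannot be sampled independently, and the proof succeeds by arranging for two sides of the graph to be independent at the level of color classes.
Our objects are pairs of walks, and the \emph{color} of a pair is a conflict between its two walks.
If the degrees are about $\Delta$, there are only $O(fn\Delta)$ colors, so a color reveals little about the rest of the walks.
Two independent samples from one color class then form the two sides of a new, shorter closed walk.

To illustrate, suppose that every edge of a cycle could play the role of its last edge.
We first find many pairs of walks $e_1e_2\cdots$ and $e_1'e_2'\cdots$ with common endpoints, in which $e_i$ can conflict only with $e_i'$.
Then $e_3$ must conflict with $e'_3$, and we color the pair by $(e_3,e_3')$.
Take two pairs of the same color and glue together the first two edges of all four walks.
The result is a closed walk of length $8$.
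When $\Delta\gg f$, the edge $e_1$ typically has just one conflict on it, which is impossible for $k\ge7$.

To deal with the real edge order, we use walks whose edges follow a prescribed order pattern, and we repeat the gluing to move the conflict from the middle of the walks towards one end.

\paragraph{Lower bounds (Section~\ref{sec:lower}).}
As in \cite{BDPW18}, we replace every vertex of a high-girth graph by a cloud.
Adjacent clouds are joined by a sparse graph that is slightly too dense to have high girth.
For $k=3$, one algebraic graph serves for all pairs of clouds.
For $k=4,5,6$, we overlay many random graphs, one per color, in the spirit of the edge-color lower bound of \cite{PST24}.

\paragraph{Efficient algorithms (Section~\ref{sec:efficient}).}
Following \cite{DR20,BDN23}, we replace the exponential-time test of the greedy algorithm by an approximate one, which only changes $f$ by a constant factor.

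\section{Preliminaries: Double Blocking}\label{sec:prelim}

This section restates the framework of \cite{BDN23} in terms of walks.
A \emph{step} is one traversal of an edge by a walk, and a \emph{trail} is a walk that repeats no edge.

\begin{definition}[Protection]
Let $e=uv\in E(G)$ and $S\subseteq E(G)-e$. A $u$-$v$ walk in $S$ is \emph{usable under} an edge set $F$ if
\begin{enumerate}
\item[(i)] it has no step in $F$, and its weight is at most $(2k-1)w(e)$; or
\item[(ii)] it has exactly one step in $F$, and its other steps have total weight at most $(k-1)w(e)$.
\end{enumerate}
If no walk is usable, then $F$ \emph{blocks} $e$ in $S$.
If no $F\subseteq S$ with $|F|\le f$ blocks $e$, then $S$ \emph{protects}~$e$.
\end{definition}

Protection is preserved when $S$ grows.

\begin{lemma}\label{lem:correct}
If $H\subseteq E(G)$ protects every edge of $E(G)-H$, then it is an $f$-EFT $(2k-1)$-emulator.
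\end{lemma}
\begin{proof}
By considering shortest paths in $G-F$, it suffices to show $\dist_{H^F}(u,v)\le(2k-1)w(e)$ for each edge $e=uv\notin F$.
This is clear if $e\in H$, or if there is a usable walk of type (i).
In a walk of type (ii), the ends of the failed step are joined in $G-F$ by the other steps together with $e$.
So that step has weight at most $k\,w(e)$ in $H^F$, and the whole walk has weight at most $(2k-1)w(e)$.
\end{proof}

The \emph{greedy algorithm} scans the edges by nondecreasing weight, and adds $e$ to $H$ unless the current $H$ protects it.
For each added edge $e$, we record a set $F_e$ of at most $f$ edges that blocked it.
The words \emph{earlier} and \emph{later}, and the symbol $<$ between edges, refer to the scanning order.

\paragraph{Clean-Up.}
We regularize $H$ as in \cite{BDR22}. Let $m=|H|$; we may assume $m\ge 2n$.
Delete the edges that belong to more than $2f$ of the sets $F_e$. These are at most half of all edges.
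Keep a bipartite subgraph with at least half of the rest, so $m'\ge m/4$ edges remain.
Put $\Delta=\lceil 2m'/n\rceil$, and split each vertex of degree $d$ into $\lceil d/\Delta\rceil$ vertices of degree at most $\Delta$.
After padding with isolated vertices, we get a simple bipartite graph $\hat H$ with
\[
N=2n \text{ vertices},\qquad \text{maximum degree at most }\Delta,\qquad \text{at least } N\Delta/8 \text{ edges}.
\]
Since $m\le 2n\Delta$, our task is to bound $\Delta$.

Edges $e,g$ of $\hat H$ \emph{conflict}, written $e\sim g$, if $e=g$, $g\in F_e$ or $e\in F_g$.
Each edge conflicts with at most $4f$ edges. Two steps conflict if their edges do.

\begin{observation}\label{obs:block}
Let $e$ be a latest step of a closed walk $\Sigma$ in $\hat H$.
\begin{enumerate}
\item[(B1)] If $\Sigma$ has at most $2k$ steps, then $e$ conflicts with another step of $\Sigma$.
\item[(B2)] If $\Sigma$ has at most $k+1$ steps and traverses $e$ only once, then $e$ conflicts with two other steps.
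\end{enumerate}
\end{observation}
\begin{proof}
If $e$ is traversed twice, (B1) is trivial.
Otherwise, the rest of $\Sigma$ gives a walk in $H$ between the ends of $e$, made of earlier edges. Each has weight at most $w(e)$, and the walk is not usable under $F_e$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

We now prove the size bounds of Theorem~\ref{thm:upper}.
Lemmas~\ref{lem:fork}, \ref{lem:glue} and~\ref{lem:pattern} do not use Observation~\ref{obs:block}, which will let us reuse them in Section~\ref{sec:log}.

\subsection{Random Forks}

Fix a family $\cP$ of $k$-step walks in $\hat H$.
We write a walk as $P=(x_0,\dots,x_k)$, and call $e_i=x_{i-1}x_i$ its step at \emph{level} $i$.
Its \emph{$[a,b]$-segment} is $P[a,b]=(x_a,\dots,x_b)$.
Segments keep their indices, and primed symbols refer to $P'$.

\begin{definition}[Fork]
A \emph{fork on $[a,b]$} is a pair $(P,P')$ of $[a,b]$-segments of members of $\cP$, such that $x_a=x'_a$, $e_i\ne e_i'$ for all $a<i\le b$, and no two of its steps at different levels conflict.
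The steps $e_i,e_i'$ are \emph{partners}.
The fork is \emph{closed} if $x_b=x_b'$, and \emph{locked} if $e_b\sim e_b'$.

A random fork is \emph{$\beta$-spread} if $(P,P')$ and $(P',P)$ have the same distribution, and
\begin{equation}\label{eq:spread}
\Pr[e_i=g,\ e_j=g']\le \frac{\beta}{N\Delta^{j-i+1}}\qquad\text{for all } a<i<j\le b\text{ and all edges }g,g'.
\end{equation}
A random fork is called closed, or locked, if it is so with probability $1$.
\end{definition}

Truncating a $\beta$-spread fork to $[a,b']$ leaves it $\beta$-spread, and so does reversing a closed one.
The next lemma plays the role of the Moore bound.
Its recursive selection resembles the admissible paths of Conlon, Janzer and Lee \cite{CJL21}.

\begin{lemma}\label{lem:fork}
For every $\varepsilon>0$ there are $C$ and $\beta$, depending only on $k$ and $\varepsilon$, with the following property.
If $|\cP|\ge\varepsilon N\Delta^k$ and $\Delta\ge C(N^{1/k}+f)$, then there is a $\beta$-spread closed fork on some $[a,b]$ with $b-a\ge2$.
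\end{lemma}
\begin{proof}
By induction on $b-a$, we define a set $U[a,b]$ of $[a,b]$-segments, with at most one segment for each ordered pair of endpoints.
For $b-a\le1$ take all segments, using that $\hat H$ is simple.
For $b-a\ge2$, call a segment a \emph{candidate} if all its proper subsegments lie in their sets $U$.
For each pair of endpoints, match the candidates with these endpoints in pairs, leaving at most one unmatched.
The unmatched candidates form $U[a,b]$.

For large $C$ we have $|U[0,k]|\le N^2\le|\cP|/2$.
Every walk in $\cP-U[0,k]$ has a minimal segment that is outside its set $U$, and this segment is a matched candidate.
A segment with $\ell$ steps extends to at most $\Delta^{k-\ell}$ walks.
So for some $[a,b]$, of length $\ell\ge 2$, the set $M$ of ordered matched pairs satisfies
\[
|M|\ge \varepsilon N\Delta^{\ell}/(2k^2).
\]
A pair in $M$ is determined by either of its members.

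Let $(P,P')\in M$. If $x_i=x_i'$ for some $a<i<b$, then uniqueness in $U[a,i]$ and $U[i,b]$ gives $P=P'$, which is false.
Since $x_i$ and $x_i'$ always lie on the same side of $\hat H$, it follows that $e_i\neq e_i'$ at every level.

We now count the pairs with a conflict between given levels $i<j$.
At most $4fN\Delta^{\ell-1}$ pairs have $e_i\sim e_j$, as we see by building $P$ from left to right.
If $e_i\sim e'_j$, record $P[a,i]$, then $x_j'$, then $P'[j,b]$.
The number of records is at most
\[
N\Delta^{i-a}\cdot 8f\cdot\Delta^{b-j}\le 8fN\Delta^{\ell-1}.
\]
A record contains $x_i$ and $x_b=x_b'$, which determine $P[i,b]\in U[i,b]$. Hence it determines the pair.
Summing over $i<j$ and over the two roles of $P,P'$, at most $12k^2fN\Delta^{\ell-1}$ pairs fail to be forks.
For large $C$ this is at most $|M|/2$.

Choose uniformly among the remaining pairs. This distribution is symmetric.
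Once $e_i,e_j$ and their directions are fixed, $P[i,j-1]\in U[i,j-1]$ is determined, and $P$ has at most $\Delta^{\ell-(j-i+1)}$ completions.
So \eqref{eq:spread} holds with $\beta=16k^2/\varepsilon$.
\end{proof}

\subsection{Resampling Within a Color Class}

Let $(P,P')$ be a $\beta$-spread locked fork on $[a,j]$.
Let $\tau\in\{0,1\}$, and suppose that $r=j-1-\tau>a$.
Define the \emph{color} of the fork as
\[
\chi=(P[r,j],\,P'[r,j]).
\]
Given $\chi$, draw an independent fork $(Q,Q')$ from the same distribution conditioned on this color.
This is a probabilistic form of the Cauchy--Schwarz arguments used for counting cycles; see, e.g., \cite{Jan23}.

Let $\Sigma$ follow $P[a,r]$, then $Q[a,r]$ backwards, then $Q'[a,r]$, and then $P'[a,r]$ backwards.
This is a closed walk with $4(r-a)$ steps.
Call a step of $\Sigma$ \emph{isolated} if it conflicts with no other step of $\Sigma$, except possibly its partner.
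The edge of an isolated step is traversed only once.

\begin{lemma}\label{lem:glue}
For $a<i\le r$, all four steps of $\Sigma$ at level $i$ are isolated, except with probability at most
\[
\delta=256k\beta f^2\Delta^{2\tau-(j-i)} .
\]
\end{lemma}
\begin{proof}
Since the fork is locked, there are at most $N\Delta\cdot 8f\cdot\Delta^{2\tau}$ colors.
By the definition of a fork, $e_i$ can fail to be isolated only through a conflict with $Q$ or $Q'$.
Once these are fixed, at most $8kf$ edges have such a conflict.
Given $\chi$, the step $e_i$ is independent of $(Q,Q')$.
As $\chi$ determines $e_j$, inequality \eqref{eq:spread} bounds the failure probability by
\[
\sum_{c}8kf\cdot\max_g\Pr[\chi=c,\ e_i=g]\ \le\ 8fN\Delta^{1+2\tau}\cdot 8kf\cdot\frac{\beta}{N\Delta^{j-i+1}}=\frac\delta4 .
\]
The other three steps are symmetric.
\end{proof}

\begin{corollary}\label{cor:move}
Suppose that $\delta\le1/2$, and that in every member of $\cP$ the step $e_i$ is the latest of $e_{a+1},\dots,e_r$.
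Then $4(r-a)>k+1$. If also $4(r-a)\le2k$, then there is a $4\beta$-spread locked fork on $[a,i]$.
\end{corollary}
\begin{proof}
The latest step of $\Sigma$ is at level $i$, and it is isolated with probability at least $1/2$.
So (B2) rules out $4(r-a)\le k+1$.
If $4(r-a)\le 2k$, then by (B1) an isolated latest step conflicts with its partner.
The two forks have the same distribution, so $\Pr[e_i\sim e_i']\ge1/4$.
Condition $(P,P')$ on this symmetric event, and truncate it to $[a,i]$.
\end{proof}

\subsection{Trails With a Prescribed Order}

A $k$-step trail is \emph{unimodal with peak $h$} if $e_1<\dots<e_h$ and $e_h>\dots>e_k$.
For $k\ge15$ and $h=\lfloor k/2\rfloor+1$, it is a \emph{zigzag} if:
\begin{enumerate}
\item[(Z1)] $e_h$ is its latest edge;
\item[(Z2)] $e_i$ is the latest of $e_1,\dots,e_{i+1}$, for all $i\in\{h-2,h-4,\dots\}$ with $i\ge1$;
\item[(Z3)] $e_{h+5}$ is the latest of $e_{h+2},\dots,e_k$;
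\item[(Z4)] $e_i$ is the latest of $e_{i-1},\dots,e_k$, for all $i\in\{h+7,h+9,\dots\}$ with $i\le k$.
\end{enumerate}
Many orderings of a path can be avoided by graphs of unbounded average degree \cite{GMN23,KT23}, but these two patterns cannot.

\begin{lemma}\label{lem:pattern}
There is $C_k$ such that every edge-ordered simple graph with $N$ vertices and $m\ge 2C_kN$ edges has $\Omega(N(m/N)^k)$ unimodal trails with any given peak. If $k\ge15$, the same holds for zigzags.
\end{lemma}
\begin{proof}
We show that $m\ge C_kN$ forces one trail of the required kind.
The count then follows by the usual subsampling argument.
Keep each edge with probability $p=2C_kN/m$.
Deleting one edge from each surviving trail leaves fewer than $C_kN$ edges, so the number $T$ of trails satisfies $p^kT\ge pm-C_kN=C_kN$.

At each vertex, cut the ordered list of incident edges into consecutive \emph{blocks} of size $\lambda=32k^2$, the last one possibly smaller.
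There are at most $2m/\lambda+N$ blocks. The \emph{deadline} of a block is its latest edge.
Direct each edge towards the endpoint at which its block has the later deadline, breaking ties arbitrarily.
A random bipartition shows that for some partition $(L,R)$ of the vertices, the set $E_0$ of edges directed from $R$ to $L$ has size at least $m/4$.
For $e\in E_0$, let $R(e)$ and $L(e)$ be the deadlines of its blocks at its two ends. Then
\begin{equation}\label{eq:deadline}
e\le R(e)\le L(e).
\end{equation}

A \emph{small move} up (down) from $e$ goes to a later (earlier) edge in the same block at its $R$-end.
A \emph{big move} up (down) goes to an edge in a later (earlier) block at its $L$-end.
By \eqref{eq:deadline}, a big move down from $e$, followed by any small move, ends at an edge earlier than $e$.

Obtain $E_{s+1}$ from $E_s$ as follows.
In each block at an $R$-vertex, delete the first $k$ and the last $k$ edges of $E_s$.
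At each $L$-vertex, delete the edges in the first $k$ and the last $k$ blocks that meet $E_s$.
From an edge of $E_{s+1}$, each of the four moves has at least $k$ possible targets in $E_s$.
In $k$ rounds we delete at most
\[
2k^2(2m/\lambda+N)+2k^2\lambda N=m/8+O(N)
\]
edges, so $E_k\ne\emptyset$ for large $C_k$.
Starting in $E_k$, we can therefore make any $k$ moves, each from an edge already chosen to an edge not yet chosen.

For a unimodal trail, start at $e_h$ and extend in both directions by alternating big and small moves down. Begin with a big move on the left and a small move on the right.

For a zigzag, start at $e_{h+2}$ and make a small move to $e_{h+3}$.
Make big moves up from these two edges, to $g$ and $g'$ respectively.
By exchanging names, assume $L(g')\le L(g)$.
Put $e_{h+4}=g'$, and let $e_{h+1}$ be a big move up from $g$; it shares its $L$-end with $e_{h+2}$.
Let $e_h$ and $e_{h+5}$ be small moves up from $e_{h+1}$ and $e_{h+4}$. By \eqref{eq:deadline},
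\[
e_{h+2},e_{h+3}\le R(e_{h+3})<e_{h+4}<e_{h+5}\le L(g')\le L(g)<e_{h+1}<e_h .
\]
Finally, extend leftwards from $e_h$ and rightwards from $e_{h+5}$ by alternating big moves down and small moves up.
This gives $e_{h-1}<e_{h-2}<e_h$, then $e_{h-3}<e_{h-4}<e_{h-2}$, and so on, and symmetrically on the right.
We made $k$ moves, and consecutive edges meet alternately in $L$ and in $R$. So we have a trail satisfying (Z1)--(Z4).
\end{proof}

\subsection{The Case $k\ge3$}

In this subsection and the next, $h=\lfloor k/2\rfloor+1$.
The family $\cP$ consists either of the unimodal trails with peak $h$ or of the zigzags.
If $\Delta\ge C(N^{1/k}+f)$ for large $C$, then Lemmas~\ref{lem:pattern} and~\ref{lem:fork} give a $\beta$-spread closed fork on some $[a,b]$, where $\beta$ does not depend on $C$.
We will apply Corollary~\ref{cor:move} at most $k$ times. So all our forks are $4^k\beta$-spread, and $C$ can be chosen last.

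\begin{observation}\label{obs:start}
This closed fork has $b-a\ge\lceil k/2\rceil+1$, $a\le h-2$ and $b\ge h$. Moreover, $e_h\sim e_h'$ with probability $1$.
\end{observation}
\begin{proof}
The fork forms a closed trail with $2(b-a)\le2k$ steps, on which each step conflicts with at most one other.
By (B2), $2(b-a)>k+1$, which gives the three inequalities.
The latest step is then at level $h$, and (B1) applies.
\end{proof}

As a warm-up, let $\cP$ be the unimodal family, and suppose that $\Delta\ge C(N^{1/k}+f^2)$.
Truncation gives a locked fork on $[a,j]$ with $j=h$, and $1\le j-1-a\le k/2$.
Apply Corollary~\ref{cor:move} with $\tau=0$ and $i=r=j-1$. Here $\delta=O(f^2/\Delta)\le1/2$.
It shows that $4(j-1-a)>k+1\ge4$, and it gives a locked fork on $[a,j-1]$.
So the inequalities $1\le j-1-a\le k/2$ remain true when $j$ is decreased by one, and we can repeat.
They cannot remain true $k$ times, a contradiction.
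Hence $\Delta=O(N^{1/k}+f^2)$, which proves the bound in Theorem~\ref{thm:upper}(2).

\subsection{The Case $k\ge15$}\label{sec:main}

Let $\cP$ be the family of zigzags, and suppose that $\Delta\ge C(N^{1/k}+f)$.
To keep $\delta$ small, we must now move the conflict by at least two levels at a time.
The next lemma applies both to $\cP$ and to its reversal.

\begin{lemma}\label{lem:descend}
Suppose that $2\le j-1-a\le k/2$, and that in every walk of the family, $e_i$ is the latest of $e_{a+1},\dots,e_{i+1}$ for all $i\in\{j-2,j-4,\dots\}$ with $i>a$.
Then, for any constant $\beta'$ and large enough $C$, there is no $\beta'$-spread locked fork on $[a,j]$.
\end{lemma}
\begin{proof}
Given such a fork, apply Corollary~\ref{cor:move} with $\tau=0$, $r=j-1$ and $i=j-2$. Here $\delta=O(f^2/\Delta^2)\le1/2$.
It shows that $4(j-1-a)>k+1\ge 16$, and it gives a $4\beta'$-spread locked fork on $[a,j-2]$.
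The hypotheses then hold for $j-2$, and we are done by induction on $j$.
\end{proof}

Consider the closed fork of Observation~\ref{obs:start}.
If $a\le h-3$, then its truncation to $[a,h]$ contradicts Lemma~\ref{lem:descend}, by (Z2).

Otherwise $a=h-2$, which forces $b=k$.
Reverse all walks, so that level $i$ becomes level $k+1-i$.
After truncation we have a $\beta$-spread locked fork on $[0,j]$, where $j=k+1-h=\lceil k/2\rceil\ge8$.
By (Z3), the latest of the steps at levels $1,\dots,j-2$ is at level $j-5$.
Apply Corollary~\ref{cor:move} with $\tau=1$, $r=j-2$ and $i=j-5$.
Here $\delta=O(f^2/\Delta^3)\le 1/2$ and $4r\le2k$, so we obtain a $4\beta$-spread locked fork on $[0,j-5]$.
Since $2\le j-6\le k/2$, this contradicts Lemma~\ref{lem:descend}, by (Z4).

Hence $\Delta=O(N^{1/k}+f)$, which proves the bound in Theorem~\ref{thm:upper}(1).

\subsection{The Case $7\le k\le14$}\label{sec:log}

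Here we replace the greedy algorithm by random sampling.
Call $S\subseteq E(G)$ \emph{irredundant} if no $e\in S$ is protected by $S-e$.
Subsets of irredundant sets are irredundant.

\begin{lemma}\label{lem:irred}
If $8\le k\le14$, or if $k=7$ and $G$ is unweighted, then every irredundant set $S$ has $O(n^{1+1/k}+fn)$ edges.
\end{lemma}
\begin{proof}
For $e\in S$, choose a set $F_e$ of at most $f$ edges that blocks $e$ in $S-e$.
We order the edges by weight, and use the clean-up and the conflict relation of Section~\ref{sec:prelim}.

\emph{Similar weights.}
First suppose that all weights in $S$ are within a factor $\rho$, where $\rho=1+1/k$ for $k\ge8$ and $\rho=1$ for $k=7$.
Property (B1) still holds for latest steps.
Since $(2k-3)\rho\le2k-1$, it also holds for \emph{every} step of a closed walk with at most $2k-2$ steps.
Since $6\rho\le k-1$, the conclusion of (B2) holds for \emph{every} edge traversed once by a closed walk with at most $8$ steps.

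Suppose that $\Delta\ge C(N^{1/k}+f)$, and apply Lemma~\ref{lem:fork} to the unimodal trails with peak $3$.
The closed fork has $b-a\ge5$ by the extended (B2).
It also has $e_{a+3}\sim e'_{a+3}$: if $b-a<k$ this is the extended (B1), and if $b-a=k$ then one of these two steps is latest.
Truncate to $[a,a+3]$, and apply Lemma~\ref{lem:glue} with $\tau=0$ and $i=a+1$.
As $\delta=O(f^2/\Delta^2)<1$, some closed walk with $8$ steps has an isolated step. This contradicts the extended (B2).
So the lemma holds for similar weights, and in particular for $k=7$.

\emph{General weights, $k\ge8$.}
Partition $S$ into weight classes $[\rho^p,\rho^{p+1})$, $p\in\mathbb Z$.
By the first part, any $n'$ vertices span $O(n'(n^{1/k}+f))$ edges of one class.
So each class has an orientation with out-degrees at most $d_0=O(n^{1/k}+f)$.
Keep only the classes in the best residue of $p$ modulo a suitable constant.
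This loses a constant factor, and ensures that weights in different classes differ by a factor of at least $120$.
Now clean up, and suppose that $\Delta\ge C(N^{1/k}+f)$.

We run the argument of Section~\ref{sec:main} with $15$ in place of $k$, using only the zigzags that have at most two edges in each class.
There are enough of these.
Indeed, suppose a trail has three edges in one class, and build it in the direction in which the middle one is oriented.
When we reach that edge its class is known, so it has at most $d_0$ choices.
Thus only $O(Nd_0\Delta^{14})$ of the $\Omega(N\Delta^{15})$ zigzags are excluded.

It remains to justify the uses of (B1) and (B2), which occur only in Corollary~\ref{cor:move} and Observation~\ref{obs:start}.
Each concerns the latest step $e$ of a closed walk with at most $30$ steps, made of at most four segments.
At most seven other steps are in the class of $e$.
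So the other steps weigh at most $(7\rho+1/4)w(e)\le(2k-1)w(e)$ in total, which gives (B1).

Property (B2) is used only to rule out that $e$ conflicts with nothing but its partner, which is the latest step of its own segment.
Apart from $e$ and its partner, at most $1+1+2+2=6$ steps are in the class of $e$.
The steps other than these two therefore weigh at most $(6\rho+1/4)w(e)\le7w(e)\le(k-1)w(e)$.
So the rest of the closed walk would be usable under $F_e$, which is impossible.
The argument thus goes through, and gives $\Delta=O(N^{1/k}+f)$.
\end{proof}

We finish by backwards analysis of a random sample, as in \cite{Cla95,Cha98}.
Let the integer $m_0$ be the bound of Lemma~\ref{lem:irred}.
In any edge set $T$, the edges $e$ that are not protected by $T-e$ form an irredundant set, so there are at most $m_0$ of them.

Start with $H=\emptyset$, and let $X$ be the set of edges that are neither in $H$ nor protected by it.
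If $|X|\le2m_0$, add $X$ to $H$ and stop.
Otherwise, take a uniformly random $T\subseteq X$ of size $2m_0+1$ and a uniformly random $e\in T$.
Then $S=T-e$ protects $e$ with probability more than $1/2$, and given $S$, the edge $e$ is uniform in $X-S$.
So some set $S$ of $2m_0$ edges protects at least half of $X-S$. Add it to $H$ and repeat.
This ends after $O(\log n)$ rounds, and Lemma~\ref{lem:correct} gives Theorem~\ref{thm:upper}(3).

\section{Lower Bounds}\label{sec:lower}

An emulator may use arbitrary vertex pairs, so we need to show that no pair can stand in for many edges.
Let $G$ be unweighted.
Suppose that each edge $e=uv$ has a set $F_0(e)\subseteq E(G)-e$ such that
\begin{equation}\label{eq:force}
\text{every $u$-$v$ walk in $G-F_0(e)$ with at most $2k-1$ steps traverses $e$.}
\end{equation}
An \emph{$e$-path} is a simple path in $G-F_0(e)$ that contains $e$ and has between $2$ and $k$ edges.
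A \emph{cover} for a vertex pair $\{x,y\}$ is a set $\Gamma$ of ordered pairs of distinct edges such that, for every $e$, every $e$-path between $x$ and $y$ contains some $g$ with $(e,g)\in\Gamma$.

\begin{lemma}\label{lem:lb}
If $|F_0(e)|\le f/2$ for all $e$, and every vertex pair has a cover of size at most $f/2$, then every $f$-EFT $(2k-1)$-emulator $H$ of $G$ has at least $|E(G)|/2$ edges.
\end{lemma}
\begin{proof}
Otherwise, more than $|H|$ edges of $G$ are outside $H$.
The covers of the members of $H$ contain at most $|H|f/2$ pairs in total.
So some edge $e=uv\notin H$ is the first entry of at most $f/2$ of these pairs.
Let $F$ consist of their second entries together with $F_0(e)$. Then $|F|\le f$ and $e\notin F$.

Take a $u$-$v$ path of weight at most $2k-1$ in $H^F$, and expand each of its edges into a shortest path of $G-F$.
By \eqref{eq:force}, the resulting walk traverses $e$ by the time it first reaches $v$, hence from $u$ to $v$.
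Say this happens on the path $\pi$ that replaces $xy\in H$.
The parts of the walk before $x$ and after $y$ have total length at least $\dist_{G-F}(u,x)+\dist_{G-F}(y,v)=|\pi|-1$.
Hence $2|\pi|-1\le 2k-1$. Also $|\pi|\ge2$, because $e\notin H$.
So $\pi$ is an $e$-path between $x$ and $y$ that avoids $F$, contrary to the choice of $F$.
\end{proof}

With $F=\emptyset$, the same expansion shows that in a graph of girth greater than $2k$, each member of $H$ accounts for at most $k$ edges of $G$. This is the conditional $\Omega(n^{1+1/k})$ bound quoted in the introduction.

Both constructions are built from two bipartite graphs $B$ and $Y$.
The vertices of $G$ are the pairs $(U,a)$ with $U\in V(B)$ and $a\in V(Y)$ both on the left or both on the right.
Each edge of $G$ lies \emph{over} an edge of $B$ and an edge of $Y$, and these two edges determine it.
A walk in $G$ projects to walks in $B$ and in $Y$.
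On a simple path, the two projections never backtrack at the same vertex.

\subsection{The Case $k=3$}

Let $s$ and $K\le s$ be powers of $5$, and let $W$ be an additive subgroup of $\mathbb F_s$ of size $K$.
The graph $Y$ is a quotient of a moment-curve graph (cf.\ \cite{Wen91}).
Each side is a copy of $\mathbb F_s\times\mathbb F_s\times(\mathbb F_s/W)$, and a left vertex $a$ is adjacent to the right vertices $a+(x,x^2,x^3+W)$ for $x\in\mathbb F_s$.

\begin{observation}\label{obs:Y}
Any two vertices of $Y$ are joined by at most $2K$ non-backtracking $3$-step walks, at most $2K+2s$ walks with $3$ steps, and $O(Ks^2)$ walks with $5$ steps.
\end{observation}
\begin{proof}
A non-backtracking $3$-step walk corresponds to a triple $(x,y,z)$ with $y\neq x,z$.
Put $\sigma_i=x^i-y^i+z^i$. The endpoints fix $\sigma_1$ and $\sigma_2$, and leave $K$ options for $\sigma_3$.
The identities
\[
\sigma_1^2-\sigma_2=2(x-y)(z-y),\qquad \sigma_1^3-\sigma_3=3(x-y)(z-y)(x+z)
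\]
then determine $x+z$, hence $y$ and $x^2+z^2$, hence the multiset $\{x,z\}$.
Backtracking $3$-step walks exist only between adjacent vertices, and there are at most $2s$ of them.

A $5$-step walk has $s^2$ options for its first two steps, each with at most $2K$ non-backtracking completions.
At most $2K+2s$ of these options reach a neighbor of the target, and each of those has at most $2s$ further completions.
\end{proof}

Let $B$ be the incidence graph of a generalized quadrangle of order $s^2$ \cite{Ben66}.
It has girth $8$, degree $D=s^2+1$ and $\Theta(s^6)$ vertices.
Let $G$ have an edge over every pair in $E(B)\times E(Y)$.
Then $G$ has $n_0=\Theta(s^9/K)$ vertices and $\Theta(n_0s^3)=\Theta(K^{1/3}n_0^{4/3})$ edges.

Let $e=uv$ lie over $UV$ and $ab$. The set $F_0(e)$ consists of the edges other than $e$ that
\begin{itemize}
\item lie over $UV$ and over an edge of some $a$-$b$ walk in $Y$ with at most $5$ steps; or
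\item lie over $ab$ and touch $u$ or $v$.
\end{itemize}
By Observation~\ref{obs:Y}, $|F_0(e)|=O(Ks^2)$.
The $B$-projection of a $u$-$v$ walk with at most $5$ steps must use $UV$, so \eqref{eq:force} holds.
Also, $F_0(e)$ contains every edge adjacent to $e$ that shares one of its projections. So neither projection of an $e$-path backtracks at $u$ or $v$.

Fix two vertices of $G$, and count the paths between them that are $e$-paths for some $e$.
If the $B$-projection is non-backtracking, then it is unique, and the $Y$-projection has $O(s)$ options.
Otherwise it backtracks at an inner vertex outside $e$.
Then the path has three edges, and its other inner vertex is on $e$, so its $Y$-projection is non-backtracking.
This leaves at most $2D\cdot2K$ options.
Taking all ordered pairs of distinct edges on each counted path gives a cover of size $O(Ks^2)$.

So Lemma~\ref{lem:lb} applies whenever $f\ge C_0Ks^2$, for an absolute constant $C_0$.
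Given $n$ and $f$, let $K$ be the largest power of $5$ not exceeding $\alpha(f/n^{2/9})^{9/11}$, and let $s$ be the largest one not exceeding $\alpha'(nK)^{1/9}$.
Choose the constant $\alpha'$ so that $n_0\le n$; then $n_0=\Theta(n)$.
Next choose $\alpha$ small enough that $C_0Ks^2\le f$ and $K\le s$. The latter is possible because $f\le n^{3/8}$ gives $K\le\alpha n^{1/8}$.
Finally, $f\ge Cn^{2/9}$ for large $C$ ensures that $K\ge1$.
Padding $G$ with isolated vertices proves Theorem~\ref{thm:lower}(1).

\subsection{The Cases $k=4,5,6$}

We do not optimize the exponents. Let $q$ be a large integer, and put
\[
s=q^{16},\qquad t=q^{15k},\qquad D=t^3 .
\]
Let $Y$ have $t$ vertices on each side.
Each possible edge is present independently with probability $q^2s/t$, and receives one of $q^2$ colors uniformly at random.

\begin{lemma}\label{lem:randomY}
With high probability, each vertex of $Y$ has between $s/2$ and $2s$ edges of each color, and any two vertices are joined by at most $s$ non-backtracking walks of odd length at most $k$.
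\end{lemma}
\begin{proof}
The first claim follows from the Chernoff bound.
Let $\ell=3$ if $k=4$, and $\ell=5$ otherwise.
For $j\le\ell$, let $N_j$ be the maximum number of $j$-edge paths between two vertices. For $j=4$ we allow the two vertices to coincide, so that $N_4$ also bounds the $4$-cycles through a vertex.

For a fixed pair, the expected number of such paths is at most $\mu_j=q^{18j}/t$.
For $j\ge 2$, the probability of having $p$ internally disjoint ones is at most $\mu_j^p/p!$.
So with high probability, every internally disjoint family has size $O(\mu_j+\log t)$.
Every path meets the interior of a maximal such family at an inner vertex, so
\[
N_j\le O(\mu_j+\log t)\sum_{0<i<j}N_iN_{j-i},\qquad N_1=1.
\]
We have $\mu_j\le1$ for $j<\ell$, and $\mu_\ell\le q^{15}$.
Hence $N_j\le\log^{O(1)}t$ for $j<\ell$, and $N_\ell\le q^{15}\log^{O(1)}t=o(s)$.
A non-backtracking walk of odd length at most $5$ is either a path, or one edge together with a $4$-cycle through one of its ends. The second claim follows.
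\end{proof}

Fix such a $Y$.
Let $B$ be bipartite, with girth at least $2k+2$, maximum degree at most $D$, $\Theta(D^k)$ vertices and $\Theta(D^{k+1})$ edges.
It is obtained from a Girth Conjecture graph by taking a bipartite subgraph and splitting vertices. For $k=5$, such graphs are known to exist \cite{Ben66}.
Take a proper $D$-edge-coloring of $B$ and merge its classes into $q^2$ colors, so that each vertex has at most $D/q^2$ edges of each color.

Let $G$ have an edge over every pair of \emph{equally colored} edges of $B$ and $Y$.
It has $n=\Theta(D^kt)$ vertices, so $n^{1/k}=\Theta(Dq^{15})$. It has $\Theta(nDs)=\Theta(qn^{1+1/k})$ edges.

For $e=uv$ over $UV$, let $F_0(e)$ consist of all other edges over $UV$, and all other edges of the color of $e$ that touch $u$ or $v$.
Then \eqref{eq:force} holds by the girth of $B$, and $|F_0(e)|=O(ts+Ds/q^2)=O(Ds/q^2)$.

\begin{lemma}
Every vertex pair $\{x,y\}$ has a cover of size $O(Ds/q^2)$.
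\end{lemma}
\begin{proof}
Let $\pi$ be an $e$-path between $x$ and $y$, with $e=uv$ over $UV$.
Its $B$-projection spans a tree and uses $UV$ exactly once.
So $UV$ lies on the unique path $T$ in $B$ with at most $k$ edges between the projections of $x$ and $y$, and every edge of $T$ is used.
If $T$ has at least two edges, then the pairs of distinct edges over $T$ form a cover, of size $O(t^2s^2)=O(Ds/q^2)$.

So let $T=UV$. Then $\pi$ has $3$ or $5$ edges, and its parts before and after $e$ project to closed walks in $B$.
We claim that $\pi$ has an edge $g\ne e$ with two properties.
It lies over an edge of $B$ incident to $U$ or $V$.
The $Y$-projections of $e$ and $g$ lie on a common non-backtracking walk of odd length at most $k$ between the projections of $x$ and $y$.
This suffices: by Lemma~\ref{lem:randomY} there are $O(s)$ options for the two $Y$-projections, and they determine $e$ and leave at most $2D/q^2$ options for $g$.

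If the $Y$-projection of $\pi$ is non-backtracking, take $g$ adjacent to $e$.
Otherwise it backtracks at an inner vertex $z$.
The two edges at $z$ have the same color, so $z\notin\{u,v\}$ by the choice of $F_0(e)$.
The $B$-projection does not backtrack at $z$, so the closed walk containing $z$ has four steps.
Up to symmetry, $\pi=(u,v,z_2,z_3,z_4,y)$, where $x=u$ and $y$ lies over $V$.
Let $a_0,\dots,a_5$ be the $Y$-projections of these vertices.
We have $a_0\ne a_2$, and $a_1\ne a_5$ because $v\ne y$.
\begin{itemize}
\item If $z\in\{z_3,z_4\}$, then $a_2=a_4$ or $a_3=a_5$. So $(a_0,a_1,a_2,a_5)$ is a non-backtracking walk. Take $g=vz_2$.
\item If $z=z_2$, then $a_1=a_3$, and the closed walk in $B$ has the form $(V,V',V'',V',V)$.
So $vz_2$, $z_2z_3$ and $z_3z_4$ have the same color, which differs from the color of $e$.
Hence $a_4\neq a_0$, and $(a_0,a_1,a_4,a_5)$ is a non-backtracking walk. Take $g=z_4y$.\qedhere
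\end{itemize}
\end{proof}

Lemma~\ref{lem:lb} now applies with $f=\Theta(Ds/q^2)=\Theta(n^{1/k}/q)$.
Since $q=\Theta(n^\eta)$ for $\eta=1/(15k(3k+1))$, this proves Theorem~\ref{thm:lower}(2).

\section{Efficient Constructions}\label{sec:efficient}

It remains to prove the running time claim of Theorem~\ref{thm:upper}.
We use a variant of the approximate tests of \cite{DR20,BDN23}.

\paragraph{Deciding on an Edge.}
When $e=uv$ is scanned, treat every edge of the current $H$ as having weight $w(e)$.
This only overestimates weights, so a walk that is usable in this sense is also usable for the true weights.
A usable walk now has at most $2k-1$ steps and none in $F$, or at most $k$ steps and exactly one in $F$. Breadth-first search finds one if it exists.

Start with $F=\emptyset$. As long as there is a usable walk, add its edges to $F$.
If $f+1$ walks are found, discard $e$.
Otherwise, add $e$ to $H$ and put $F_e=F$, so $|F_e|\le(2k-1)f$.

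\paragraph{Analysis.}
Suppose that $e$ is discarded although some $F^*$ with $|F^*|\le f$ blocks it.
A walk of the first kind had no step in the current $F$, and it has a step in $F^*$.
A walk of the second kind had one step in $F$, and it has at least two in $F^*$.
So each of the $f+1$ rounds added a new element of $F^*$ to $F$, which is impossible.
By Lemma~\ref{lem:correct}, the output is an $f$-EFT $(2k-1)$-emulator.

Observation~\ref{obs:block} holds for the new sets $F_e$.
So the bounds of Theorem~\ref{thm:upper}(1) and (2) apply with $(2k-1)f$ in place of $f$, which affects only the constants.

\section{Conclusion}

We have shown that edge faults cost emulators only an additive $O(fn)$ term when $k\ge15$, and that the known free range for stretch $5$ is the true one.
Several questions remain.
\begin{itemize}
\item Does the bound $O(n^{1+1/k}+fn)$ hold for weighted graphs, with no logarithmic factor, for $7\le k\le14$?
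\item What are $c_4$, $c_5$ and $c_6$? For $k=3$, is Theorem~\ref{thm:lower}(1) tight throughout its range?
\item Our constants grow at least exponentially with $k$. Can they be made polynomial?
\end{itemize}

\end{document}
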